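\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sprod}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stochastic mean curvature flow by truncation]{Martingale solutions for a
stochastic mean curvature flow of graphs by truncation of the area element}
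\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dabrock, Hofmanov\'a and R\"oger proved that the stochastic mean curvature flow
of periodic graphs with Lipschitz initial data has martingale solutions in every
dimension, and that each such solution keeps its Lipschitz bound and has a square
integrable Hessian. We give a short proof of this theorem. We cut off the area
element at the largest value that the initial data allow. The truncated equation
is coercive, so a single Galerkin limit solves it. Wherever the cut-off acts, the
gradient evolves by the heat equation. Hence the cut-off level is never exceeded
and the original problem is solved as well. The large-time behavior is also
recovered, with an exponential rate.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of hypersurfaces moves by mean curvature if its normal velocity equals
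the sum of its principal curvatures. General surfaces may become singular under
this motion, but Lipschitz graphs remain Lipschitz graphs for all times
\cite{EH}. Random forcing terms were proposed in \cite{KO} as a model for thermal
effects. Here we consider a force that is white in time, constant in space and
directed along the normal. For the graph of a function $u$ over the flat torus
$\T^n$ this gives the Stratonovich equation
\begin{equation}\label{eq:smcf}
  \mathrm{d}u = Q(\nabla u)\Div\bigl(v(\nabla u)\bigr)\dd t
  + Q(\nabla u)\circ\mathrm{d}W,
\end{equation}
where $W$ is a real-valued Wiener process and
\[
  Q(p)\coloneqq\sqrt{1+|p|^2},\qquad v(p)\coloneqq\nabla Q(p)=\frac{p}{Q(p)},
  \qquad p\in\R^n.
\]
The difficulty is that the drift loses its ellipticity for steep graphs, while the
noise depends nonlinearly on the gradient and has no small factor.

Equation \eqref{eq:smcf} was solved by energy methods for $n=1$ by Es-Sarhir and
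von~Renesse \cite{EvR}, and for $n=2$, in a weak sense, by Hofmanov\'a, R\"oger
and von~Renesse \cite{HRvR}. Dabrock, Hofmanov\'a and R\"oger \cite{DHR} treated
all dimensions. For Lipschitz initial data they constructed martingale solutions
with second derivatives in $L^2$. They also showed that every solution in this
class obeys a deterministic gradient bound, and they determined its large-time
behavior. Their variational approach is extended to spatially colored noise in
\cite{Dab}. Wu and Zhang \cite{WZ} recently used a viscous approximation to
construct weak solutions for a different, thermal noise coefficient.

The equation also belongs to the pathwise viscosity theory of Lions and Souganidis
\cite{LS}, where Lipschitz bounds follow from the comparison principle. In that
framework Gassiat, Gess, Lions and Souganidis \cite{GGLS} proved that the graph
flattens in every dimension, and that it does so exponentially fast for $n=1$.
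These results concern another notion of solution and do not give the $L^2$ bound
for the Hessian.

Our aim is a simpler proof of the main theorem of \cite{DHR}. The proof given there
has three stages. An abstract existence theorem for variational SPDEs is
established by a Galerkin scheme and applied to the gradient of a viscous
regularization of \eqref{eq:smcf}. Geometric energy identities then give bounds
that do not depend on the viscosity. Finally the viscosity is sent to zero. Both
limits use Jakubowski's representation theorem for nonmetric spaces.

We replace this construction by a truncation. If $|\nabla u_0|\le L$, we put
$M=\sqrt{1+L^2}$ and substitute $\min\{Q(\nabla u),M\}$ for $Q(\nabla u)$ in the
It\^o form of the equation. Where $|\nabla u|<L$ nothing changes, and there $|v|$
stays away from $1$. This makes the truncated equation coercive by the
Cauchy--Schwarz inequality. Where $|\nabla u|\ge L$, the drift is $\Delta u$ and
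the noise coefficient has zero gradient. The maximum principle for $\nabla u$ is
therefore that of the heat equation, and it shows that the truncation has no
effect. Thus there is only one limit to take, it takes place in a Polish space,
and the construction uses no geometric identity.

The theorem also asserts the bounds for \emph{all} solutions. Since we do not prove
uniqueness, this needs one further computation. For it we use ideas from
\cite[Lemmas~5.3 and~5.4]{DHR}: the energies $\int g(Q(\nabla u))$, the splitting
of the drift into two halves, and a double integration by parts. As only a sign is
needed, the computation reduces to a few lines. Our treatment of large times
follows \cite[Section~7]{DHR}. The remaining ingredients are classical. Removing a
cut-off by a maximum principle is in the spirit of Stampacchia's truncation method
\cite{KS}. The coercivity estimate is the argument used for equations of Cordes
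type \cite{MPS}. For the Galerkin and compactness method see \cite{Viot,FG}. What
we contribute is the choice of the truncation and the resulting short proof.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states
the theorems. We solve the truncated equation in Section~\ref{sec:existence} and
derive the estimates in Section~\ref{sec:estimates}. The theorems are then proved
in Sections~\ref{sec:removal} and~\ref{sec:large-time}. Three elementary lemmas are
proved in the appendices. No result of \cite{DHR} is used.

\section{Notation}\label{sec:notation}

\subsection*{Periodic Sobolev spaces}
Function spaces and unmarked integrals refer to $\T^n=\R^n/\mathbb{Z}^n$. The norm
and scalar product of $L^2$ are $\|\cdot\|$ and $\sprod{\cdot}{\cdot}$. Let
$(e_k)_{k\ge0}$ be the real trigonometric orthonormal basis, with
$-\Delta e_k=\lambda_ke_k$ and $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. Let $P_N$
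be the orthogonal projection onto $V_N\coloneqq\operatorname{span}\{e_0,\dots,e_N\}$.
By Parseval's identity,
\begin{equation}\label{eq:parseval}
  2\pi\|\nabla z\|\le\|\Delta z\|=\|\D^2z\|\qquad\text{for } z\in H^2.
\end{equation}
We use the Sobolev chain rule for $C^1$ functions with bounded derivative, and the
formula $\nabla\min\{w,M\}=\mathbf{1}_{\{w<M\}}\nabla w$ for $w\in H^1$, see
\cite[Section~7.4]{GT}.

\subsection*{Coefficients}
Throughout, $L>0$ is fixed and $M\coloneqq\sqrt{1+L^2}$. For $z\in H^2$ we set
\begin{align*}
  \sigma(z)&\coloneqq Q(\nabla z), &
  b(z)&\coloneqq\Delta z-\tfrac12v(\nabla z)\cdot\nabla\sigma(z),\\
  \sigma_M(z)&\coloneqq\min\{Q(\nabla z),M\}, &
  b_M(z)&\coloneqq\Delta z-\tfrac12v(\nabla z)\cdot\nabla\sigma_M(z).
\end{align*}
Then
\begin{equation}\label{eq:gradsigma}
  \nabla\sigma(z)=\D^2z\,v(\nabla z),\qquad
  \nabla\sigma_M(z)=\mathbf{1}_{\{Q(\nabla z)<M\}}\,\D^2z\,v(\nabla z).
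\end{equation}
Since $|v|\le1$, the $L^2$ norms of $b(z)$, $b_M(z)$, $\nabla\sigma(z)$ and
$\nabla\sigma_M(z)$ are at most $\frac32\|\D^2z\|$. Taking the divergence of
$\nabla z=Q(\nabla z)v(\nabla z)$ gives
\begin{equation}\label{eq:mc}
  Q(\nabla z)\Div\bigl(v(\nabla z)\bigr)=\Delta z-v(\nabla z)\cdot\nabla\sigma(z).
\end{equation}

\subsection*{Stochastic processes}
Filtrations are complete and right-continuous. Besides the finite-dimensional It\^o
formula and the inequalities of Doob and Burkholder--Davis--Gundy, we use three
textbook facts.
\begin{enumerate}[(a)]
\item A finite-dimensional SDE with locally Lipschitz coefficients of linear growth
  and square integrable initial value has a global solution, whose second moments
  are bounded on bounded time intervals \cite[Chapter~IV]{IW}.
\item Continuous real processes with $Y_N(0)=0$ and
  $\E|Y_N(t)-Y_N(s)|^4\le C|t-s|^2$ have tight laws on $C([0,\infty))$
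  (Kolmogorov, see \cite[Chapter~XIII]{RY}).
\item A tight sequence of laws on a Polish space has a subsequence that is realized
  by almost surely convergent random variables on one probability space
  (Prokhorov and Skorokhod, see \cite[Sections~5 and~6]{Bil}).
\end{enumerate}

\subsection*{Energies}
We call $f\in C^2(\R^n)$ \emph{admissible} if $\D^2f$ is bounded. Examples are $Q$
and $|\cdot|^2$. For admissible $f$ and $z\in H^2$, $a\in L^2$, $c\in H^1$ we put
\begin{equation}\label{eq:G}
  \G_f(z,a,c)\coloneqq-\int\Div\bigl(\nabla f(\nabla z)\bigr)\,a
  +\frac12\int\nabla c\cdot\D^2f(\nabla z)\nabla c.
\end{equation}
Lemma~\ref{lem:ito} shows that $\G_f(u,a,c)$ is the drift of $\int f(\nabla u)$
when $\mathrm{d}u=a\dd t+c\dd W$. For $f=|\cdot|^2$ it equals
$-2\sprod{\Delta u}{a}+\|\nabla c\|^2$.

\section{Results}\label{sec:results}

The It\^o--Stratonovich correction in \eqref{eq:smcf} is
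$\frac12v(\nabla u)\cdot\nabla\sigma(u)$. By \eqref{eq:mc}, the It\^o form of the
equation is therefore
\begin{equation}\label{eq:ito}
  \mathrm{d}u=b(u)\dd t+\sigma(u)\dd W.
\end{equation}
As in \cite[Remark~3.2]{DHR}, this is the meaning given to \eqref{eq:smcf}. The
\emph{truncated equation} is
\begin{equation}\label{eq:trunc}
  \mathrm{d}u=b_M(u)\dd t+\sigma_M(u)\dd W.
\end{equation}

\begin{definition}\label{def:solution}\
\begin{enumerate}[(i)]
\item Consider a stochastic basis $(\Omega,\F,(\F_t)_{t\ge0},\P)$, an
  $(\F_t)$-Wiener process $W$ and an $\F_0$-measurable $u_0\in L^2(\Omega;H^1)$.
  A \emph{strong solution} of \eqref{eq:ito} is a predictable process $u$ that lies
  in $L^2(\Omega\times(0,T);H^2)$ for every $T>0$ and satisfies, for each $t\ge0$,
  \[
    u(t)=u_0+\int_0^tb(u)\dd s+\int_0^t\sigma(u)\dd W
    \qquad\text{in $L^2$, almost surely.}
  \]
\item A \emph{martingale solution} with initial law $\Lambda$ consists of such a
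  basis, $W$ and $u_0$, with $u_0$ of law $\Lambda$, and a strong solution $u$.
\end{enumerate}
Solutions of \eqref{eq:trunc} are defined with $b_M,\sigma_M$ in place of
$b,\sigma$.
\end{definition}

\begin{remark}
This is the solution concept of \cite[Definition~3.1]{DHR}. Membership of $u(t)$ in
$H^2$ is understood for almost every $(\omega,t)$, since $u_0$ need not belong to
$H^2$. We always work with the version of $u$ given by the right-hand side of the
equation, which has continuous paths in $L^2$.
\end{remark}

The first theorem is \cite[Theorem~3.5]{DHR}, with an explicit constant.

\begin{theorem}[Existence and bounds]\label{thm:main}
Let $n\ge1$ and $L>0$. Let $\Lambda$ be a Borel probability measure on $H^1$ with
finite second moment, supported in $\{z:\|\nabla z\|_{L^\infty}\le L\}$. Then
\eqref{eq:smcf} has a martingale solution on $[0,\infty)$ with initial law
$\Lambda$. Every martingale solution with this initial law satisfies
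\[
  \sup_{t\ge0}\|\nabla u(t)\|_{L^\infty}\le L\quad\text{a.s.},\qquad
  \E\int_0^\infty\|\D^2u\|^2\dd t\le\frac{1+L^2}{2}\,\E\|\nabla u_0\|^2.
\]
\end{theorem}

The second theorem is \cite[Theorem~3.6]{DHR}, with a rate. We write
$\gamma\coloneqq4\pi^2/M^2$.

\begin{theorem}[Large-time behavior]\label{thm:large-time}
For every solution as in Theorem~\ref{thm:main} there is a real random variable
$\alpha$ such that, with a constant $C$ depending only on $L$,
\[
  \E\sup_{t\ge T}\|u(t)-W(t)-\alpha\|_{H^1}\le Ce^{-\gamma T}
  \qquad\text{for all }T\ge0.
\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:main} shows that \eqref{eq:ito} and \eqref{eq:trunc}
have the same solutions for these initial data. Existence and the Hessian bound are
then read off from \eqref{eq:trunc}. It matters that the cut-off is sharp. A smooth
cut-off above the level $M$ would create a range of slopes in which the equation is
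neither \eqref{eq:ito} nor the heat equation. The price is that $b_M$ has a
discontinuous coefficient. This does no harm, because the discontinuity sits inside
the gradient $\nabla\sigma_M$, and gradients pass to weak limits.
\end{remark}

\section{Existence for the truncated equation}\label{sec:existence}

\begin{theorem}\label{thm:trunc}
For every Borel probability measure $\Lambda$ on $H^1$ with finite second moment,
\eqref{eq:trunc} has a martingale solution with initial law $\Lambda$.
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}[Coercivity]\label{lem:coercive}
For all $z\in H^2$,
\[
  -2\sprod{\Delta z}{b_M(z)}+\|\nabla\sigma_M(z)\|^2\le-\frac{2}{M^2}\|\D^2z\|^2.
\]
\end{lemma}

\begin{proof}
Let $\theta\coloneqq L/M$, so that $1-\theta^2=M^{-2}$. On $\{Q(\nabla z)<M\}$ we
have $|v(\nabla z)|\le\theta$. Hence \eqref{eq:gradsigma} gives
$|\nabla\sigma_M(z)|\le\theta|\D^2z|$ and
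$|v(\nabla z)\cdot\nabla\sigma_M(z)|\le\theta^2|\D^2z|$. By \eqref{eq:parseval},
the left-hand side of the claim is
\[
  -2\|\Delta z\|^2+\sprod{\Delta z}{v(\nabla z)\cdot\nabla\sigma_M(z)}
  +\|\nabla\sigma_M(z)\|^2\le(-2+2\theta^2)\|\D^2z\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
\emph{Step 1: Galerkin approximation.}
Take a stochastic basis with a Wiener process $W$ and an $\F_0$-measurable $u_0$ of
law $\Lambda$. In $V_N$ consider
\begin{equation}\label{eq:galerkin}
  \mathrm{d}u_N=P_Nb_M(u_N)\dd t+P_N\sigma_M(u_N)\dd W,\qquad u_N(0)=P_Nu_0.
\end{equation}
The coefficients grow at most linearly. They are locally Lipschitz on $V_N$, because
$\sigma_M\colon V_N\to L^2$ is Lipschitz and
\[
  \sprod{v(\nabla z)\cdot\nabla\sigma_M(z)}{e_k}
  =-\bigl\langle\sigma_M(z),\Div\bigl(e_kv(\nabla z)\bigr)\bigr\rangle.
\]
So \eqref{eq:galerkin} has a global solution. Apply Lemma~\ref{lem:ito} with
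$f=|\cdot|^2$. Since $\Delta u_N\in V_N$ and $\|\nabla P_Nc\|\le\|\nabla c\|$ for
$c\in H^1$, Lemma~\ref{lem:coercive} bounds the drift and gives
\begin{equation}\label{eq:bound}
  \E\int_0^\infty\|\D^2u_N\|^2\dd t\le\frac{M^2}{2}\,\E\|\nabla u_0\|^2.
\end{equation}

\emph{Step 2: Tightness.}
For $N\ge k$ the Fourier coefficient $y_N^k\coloneqq\sprod{u_N}{e_k}$ satisfies
\begin{equation}\label{eq:coefficient}
  y_N^k(t)=y_N^k(0)+\int_0^t\sprod{b_M(u_N)}{e_k}\dd s
  +\int_0^t\sprod{\sigma_M(u_N)}{e_k}\dd W,
\end{equation}
and $y_N^k(0)$ does not depend on $N$. By \eqref{eq:bound}, the
$\frac12$-H\"older seminorm of the first integral is bounded in $L^2(\Omega)$. The
second integrand is bounded by $M$, so Kolmogorov's criterion applies to the second
integral. Hence $(y_N^k)_N$ is tight in $C([0,\infty))$ for each $k$. It follows
that $X_N\coloneqq(W,y_N^0,y_N^1,\dots)$ is tight in the Polish space
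$C([0,\infty))^{\N}$.

After passing to a subsequence and to a new probability space, we may assume that
\[
  X_N=(W_N,y_N^0,y_N^1,\dots)\longrightarrow X=(W,y^0,y^1,\dots)
  \qquad\text{almost surely.}
\]
For $s<t$, the increment $W_N(t)-W_N(s)$ is centered Gaussian with variance $t-s$
and independent of $X_N|_{[0,s]}$. These properties pass to the limit. By continuity
of the paths, $W_N$ and $W$ are thus Wiener processes for the augmented filtrations
generated by $X_N$ and by $X$. The function $u_N\coloneqq\sum_{k\le N}y_N^ke_k$ still
satisfies \eqref{eq:bound}. It also satisfies \eqref{eq:coefficient} with $W_N$ in
place of $W$, because the stochastic integral is a limit in probability of Riemann
sums. Finally, $u_0\coloneqq\sum_ky^k(0)e_k$ has law $\Lambda$, since its Fourier
coefficients have the right joint law.

\emph{Step 3: Convergence of the coefficients.}
By \eqref{eq:bound} and Fatou's lemma,
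$\E\int_0^\infty\sum_k\lambda_k^2|y^k|^2\dd t<\infty$. So
$u\coloneqq\sum_ky^ke_k$ converges in $H^2$ for almost every $(\omega,t)$ and defines
a predictable process. Fix $T>0$ and let $Z\coloneqq\Omega\times(0,T)\times\T^n$.
For every $m$,
\[
  \int_0^T\!\|\nabla(u_N-u)\|^2\dd t
  \le\sum_{k\le m}\lambda_k\int_0^T\!|y_N^k-y^k|^2\dd t
  +\frac{1}{\lambda_{m+1}}\int_0^T\!\|\Delta(u_N-u)\|^2\dd t.
\]
The sum tends to zero almost surely as $N\to\infty$. The last term has expectation at
most $C/\lambda_{m+1}$, uniformly in $N$. Hence $\nabla u_N\to\nabla u$ in measure
on $Z$.

As $v$ and $\min\{Q,M\}$ are bounded and continuous, $v(\nabla u_N)\to v(\nabla u)$
and $\sigma_M(u_N)\to\sigma_M(u)$ boundedly in measure, and therefore in $L^2(Z)$.
The gradients $\nabla\sigma_M(u_N)$ are bounded in $L^2(Z)$ by \eqref{eq:bound}, so
they converge weakly to $\nabla\sigma_M(u)$. For $\phi\in L^2(Z)$ we have
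$\phi\,v(\nabla u_N)\to\phi\,v(\nabla u)$ strongly in $L^2(Z)$. Consequently
\begin{equation}\label{eq:weak}
  v(\nabla u_N)\cdot\nabla\sigma_M(u_N)\rightharpoonup
  v(\nabla u)\cdot\nabla\sigma_M(u)\qquad\text{in }L^2(Z).
\end{equation}

\emph{Step 4: Identification of the limit.}
Fix $k$ and $t$. The drift integral in \eqref{eq:coefficient} equals
\[
  -\lambda_k\int_0^ty_N^k\dd s-\frac12J_N,\qquad
  J_N\coloneqq\int_0^t\sprod{v(\nabla u_N)\cdot\nabla\sigma_M(u_N)}{e_k}\dd s.
\]
All terms of \eqref{eq:coefficient} other than $J_N$ converge in probability to their
counterparts for $(u,W)$. For the stochastic integral this is
Lemma~\ref{lem:integrals}. So $J_N$ converges in probability too, and the limit must
be its weak limit in $L^2(\Omega)$, which is given by \eqref{eq:weak}. Thus $y^k$ is
the $k$-th Fourier coefficient of the process
\[
  u_0+\int_0^tb_M(u)\dd s+\int_0^t\sigma_M(u)\dd W.
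\]
This process belongs to $L^2(\Omega;C([0,T];L^2))$ for all $T$ and coincides with $u$
for almost every $(\omega,t)$. It is the required solution.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

We need two estimates. The first concerns the truncated equation and the second holds
for both equations.

\begin{proposition}[Dirichlet energy]\label{prop:dirichlet}
Let $u$ be a strong solution of \eqref{eq:trunc}. Then $\|\nabla u\|^2$ is a
supermartingale, and for all $T\ge0$
\[
  \frac{2}{M^2}\,\E\int_T^\infty\|\D^2u\|^2\dd t\le\E\|\nabla u(T)\|^2
  \le e^{-2\gamma T}\,\E\|\nabla u_0\|^2.
\]
\end{proposition}

\begin{proposition}[Gradient bound]\label{prop:max}
Let $u$ be a strong solution of \eqref{eq:ito} or of \eqref{eq:trunc} with
$\|\nabla u_0\|_{L^\infty}\le L$ almost surely. Then, almost surely,
$\|\nabla u(t)\|_{L^\infty}\le L$ for all $t\ge0$.
\end{proposition}

For the gradient bound we use an energy that only sees slopes larger than $L$. Let
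$g\in C^2([1,\infty))$ be determined by
\[
  g=0\ \text{ on }[1,M],\qquad g''(r)=(r-M)_+(M+1-r)_+,
\]
and let $f\coloneqq g\circ Q$. Both $g'$ and $g''$ are nonnegative and bounded, and
\begin{equation}\label{eq:hessf}
  \nabla f=g'(Q)\,v,\qquad\D^2f=g''(Q)\,v\otimes v+g'(Q)\,\D^2Q.
\end{equation}
So $f$ is convex and admissible. It is positive for $|p|>L$, whereas $f$ and $\D^2f$
vanish for $|p|\le L$.

\begin{lemma}\label{lem:sign}
For this $f$ and all $z\in H^2$,
\[
  \textup{(i)}\quad\G_f\bigl(z,b_M(z),\sigma_M(z)\bigr)\le0,\qquad\qquad
  \textup{(ii)}\quad\G_f\bigl(z,b(z),\sigma(z)\bigr)\le0.
\]
\end{lemma}

\begin{proof}
We write $Q$, $v$, $\xi$, $F$ for $Q(\nabla z)$, $v(\nabla z)$, $\nabla f(\nabla z)$,
$\D^2f(\nabla z)$, and $A\coloneqq\D^2z$. Then $\Div\xi=\tr(FA)$.
Lemma~\ref{lem:parts}, applied to $f$ and $\frac12|\cdot|^2$, gives
\begin{equation}\label{eq:heat}
  \int\Div\xi\,\Delta z=\int\tr(AFA)\ge0.
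\end{equation}

(i) We have $F=0$ on $\{Q\le M\}$ and $\nabla\sigma_M(z)=0$ on $\{Q\ge M\}$. So every
term of \eqref{eq:G} that contains $\nabla\sigma_M(z)$ vanishes. What remains is
$-\int\Div\xi\,\Delta z$, which is nonpositive by \eqref{eq:heat}.

(ii) By \eqref{eq:mc} we have $2b(z)=\Delta z+Q\Div v$. With \eqref{eq:gradsigma} and
\eqref{eq:heat} this gives
\[
  2\G_f\bigl(z,b(z),\sigma(z)\bigr)
  =\int\bigl(v\cdot AFAv-\tr(AFA)\bigr)-\int Q\Div\xi\,\Div v.
\]
The first integrand is nonpositive, because $AFA$ is positive semidefinite and
$|v|\le1$. For the second integral put $h(r)\coloneqq rg'(r)-g(r)$, so that
$h'(r)=rg''(r)$. Since $\xi=g'(Q)v$, the product rule yields
\[
  Q\Div\xi=Qg'(Q)\Div v+Qg''(Q)\,v\cdot\nabla Q=g(Q)\Div v+\Div\bigl(h(Q)v\bigr).
\]
Now $h(1)=0$, and $h'$ is nonnegative with compact support. So $h$ and $h'$ are
nonnegative and bounded. As in \eqref{eq:hessf}, it follows that
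$\Phi(p)\coloneqq\int_1^{Q(p)}h(r)\dd r$ is convex and admissible, with
$\nabla\Phi(\nabla z)=h(Q)v$. Lemma~\ref{lem:parts}, applied to $\Phi$ and
$p\mapsto Q(p)$, shows that
\[
  \int Q\Div\xi\,\Div v
  =\int g(Q)(\Div v)^2+\int\Div\bigl(h(Q)v\bigr)\Div v\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dirichlet}]
By Lemmas~\ref{lem:ito} and~\ref{lem:coercive}, $\|\nabla u\|^2$ is a supermartingale
whose mean $\mathcal{E}(t)\coloneqq\E\|\nabla u(t)\|^2$ is locally absolutely
continuous. With \eqref{eq:parseval} they give, for almost every $t$,
\[
  \mathcal{E}'(t)\le-\frac{2}{M^2}\,\E\|\D^2u(t)\|^2\le-2\gamma\,\mathcal{E}(t).
\]
Integration proves both inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Lemmas~\ref{lem:ito} and~\ref{lem:sign} give
\[
  \E\int f(\nabla u(t))\le\E\int f(\nabla u_0)=0\qquad\text{for each }t\ge0.
\]
So almost surely $\|\nabla u(t)\|_{L^\infty}\le L$ for all rational $t\ge0$. The bound
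extends to all $t$, because $u$ is continuous in $L^2$ and the set
$\{z:\|\nabla z\|_{L^\infty}\le L\}$ is closed in $L^2$.
\end{proof}

\section{Removal of the truncation}\label{sec:removal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $z\in H^2$ and $\|\nabla z\|_{L^\infty}\le L$, then $\sigma_M(z)=\sigma(z)$ and hence
$b_M(z)=b(z)$. By Proposition~\ref{prop:max}, equations \eqref{eq:ito} and
\eqref{eq:trunc} therefore have the same martingale solutions with initial law
$\Lambda$, and all of them satisfy the gradient bound. Theorem~\ref{thm:trunc} shows
that there is such a solution. Proposition~\ref{prop:dirichlet} with $T=0$ gives the
Hessian bound for each of them.
\end{proof}

\section{Large-time behavior}\label{sec:large-time}

\begin{proof}[Proof of Theorem~\ref{thm:large-time}]
We have just seen that $u$ solves \eqref{eq:trunc}, so Proposition~\ref{prop:dirichlet}
applies. Put $\delta\coloneqq Le^{-\gamma T}$. The maximal inequality for nonnegative
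supermartingales gives
\[
  \P\Bigl(\sup_{t\ge T}\|\nabla u(t)\|>r\Bigr)\le\frac{\delta^2}{r^2}
  \qquad\text{for }r>0.
\]
Here it suffices to take the supremum over a countable dense set of times, since
$t\mapsto\|\nabla u(t)\|$ is lower semicontinuous. Integrating in $r$, we obtain
$\E\sup_{t\ge T}\|\nabla u(t)\|\le2\delta$.

It remains to control $m(t)\coloneqq\int u(t)-W(t)$, which satisfies
\[
  \mathrm{d}m=-\tfrac12\sprod{v(\nabla u)}{\nabla\sigma(u)}\dd t
  +\sprod{\sigma(u)-1}{1}\dd W.
\]
We have $|v(p)|\le|p|$ and $0\le Q(p)-1\le|p|$. By \eqref{eq:parseval}, the drift is
thus bounded by $\frac12\|\D^2u\|^2$ and the noise coefficient by $\|\D^2u\|$. Since
$\E\int_T^\infty\|\D^2u\|^2\dd t\le M^2\delta^2$, the process $m$ converges almost
surely to a random variable $\alpha$, and Doob's inequality gives
\[
  \E\sup_{t\ge T}|m(t)-\alpha|\le\tfrac12M^2\delta^2+4M\delta.
\]
The theorem now follows from the Poincar\'e inequality in the form
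\[
  \|u(t)-W(t)-\alpha\|_{H^1}\le|m(t)-\alpha|+2\|\nabla u(t)\|.\qedhere
\]
\end{proof}

\appendix

\section{Two lemmas from stochastic calculus}

\subsection{It\^o formula}
The next lemma is a weak form of a standard It\^o formula, compare
\cite[Appendix~A]{DHR}. It follows from the finite-dimensional formula by the usual
smoothing argument.

\begin{lemma}\label{lem:ito}
Let $u_0\in L^2(\Omega;H^1)$ be $\F_0$-measurable and let
$u(t)=u_0+\int_0^ta\dd s+\int_0^tc\dd W$ in $L^2$, with predictable $a$ and $c$.
Suppose that
\[
  (u,a,c)\in L^2\bigl(\Omega\times(0,T);H^2\times L^2\times H^1\bigr)
  \qquad\text{for all }T>0.
\]
Then $u(t)\in L^2(\Omega;H^1)$ for every $t\ge0$, and for every admissible $f$ the
process
\[
  \int f(\nabla u(t))-\int_0^t\G_f(u,a,c)\dd s
\]
is a martingale.
\end{lemma}

\begin{proof}
The map $z\mapsto\int f(\nabla z)$ is $C^2$ on $V_N$. By It\^o's formula in $V_N$ and
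an integration by parts,
\begin{equation}\label{eq:itoN}
  \int f(\nabla P_Nu(t))-\int_0^t\G_f(P_Nu,P_Na,P_Nc)\dd s
\end{equation}
equals $\int f(\nabla P_Nu_0)+\int_0^t\sprod{\nabla f(\nabla P_Nu)}{\nabla P_Nc}\dd W$.
The square root of the quadratic variation at time $T$ is at most
\[
  C_N\Bigl(1+\sup_{t\le T}\|u(t)\|\Bigr)
  \Bigl(\int_0^T\|\nabla c\|^2\dd t\Bigr)^{1/2}.
\]
Both factors lie in $L^2(\Omega)$, so \eqref{eq:itoN} is a martingale by the
Burkholder--Davis--Gundy inequality.

Taking expectations for $f=|\cdot|^2$ bounds $\E\|\nabla P_Nu(t)\|^2$ uniformly in $N$.
Hence $u(t)\in L^2(\Omega;H^1)$, and $P_Nu(t)\to u(t)$ in this space. For general $f$,
the first term of \eqref{eq:itoN} then converges in $L^1(\Omega)$, because $\nabla f$
grows at most linearly. For the second term, recall that
$\Div(\nabla f(\nabla z))=\tr(\D^2f(\nabla z)\D^2z)$. On $\Omega\times(0,t)\times\T^n$,
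the functions $\D^2P_Nu$, $P_Na$ and $\nabla P_Nc$ converge in $L^2$, while
$\D^2f(\nabla P_Nu)$ converges boundedly in measure. So the second term converges in
$L^1(\Omega)$ as well. An $L^1$ limit of martingales is a martingale.
\end{proof}

\subsection{Convergence of stochastic integrals}
The following fact is well known, see for instance \cite[Lemma~2.1]{DGT}.

\begin{lemma}\label{lem:integrals}
Let $W_N$ and $W$ be Wiener processes on one probability space, each with its own
filtration, and let $\varphi_N$ and $\varphi$ be predictable for the respective
filtrations. Suppose that $W_N\to W$ uniformly on $[0,t]$ almost surely and that
$\varphi_N\to\varphi$ in $\mathcal{H}\coloneqq L^2(\Omega\times(0,t))$. Then
$\int_0^t\varphi_N\dd W_N\to\int_0^t\varphi\dd W$ in probability.
\end{lemma}

\begin{proof}
Divide $(0,t]$ into $m$ equal intervals. Let $S_m\varphi$ be zero on the first interval,
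and on each later one let it be the mean of $\varphi$ over the preceding interval. The
operators $S_m$ preserve predictability, have norm at most $1$ on $\mathcal{H}$, and
converge strongly to the identity. For fixed $m$, the finite sums
$\int_0^tS_m\varphi_N\dd W_N$ converge in probability to $\int_0^tS_m\varphi\dd W$. By
It\^o's isometry, inserting $S_m$ changes the integrals in $L^2(\Omega)$ by
$\|\varphi-S_m\varphi\|_{\mathcal{H}}$ and by
\[
  \|\varphi_N-S_m\varphi_N\|_{\mathcal{H}}
  \le2\|\varphi_N-\varphi\|_{\mathcal{H}}+\|\varphi-S_m\varphi\|_{\mathcal{H}},
\]
respectively. Let first $N\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Integration by parts}

The last lemma combines a classical identity with the matrix inequality used in
\cite[Appendix~B]{DHR}.

\begin{lemma}\label{lem:parts}
Let $\Phi$ and $\Psi$ be convex and admissible, let $z\in H^2$ and $A=\D^2z$. Then
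\[
  \int\Div\bigl(\nabla\Phi(\nabla z)\bigr)\Div\bigl(\nabla\Psi(\nabla z)\bigr)
  =\int\tr\bigl(\D^2\Phi(\nabla z)\,A\,\D^2\Psi(\nabla z)\,A\bigr)\ge0.
\]
\end{lemma}

\begin{proof}
For vector fields $X,Y\in H^1$ we have
$\int\partial_iX_i\,\partial_jY_j=\int\partial_jX_i\,\partial_iY_j$, by two integrations
by parts and density. Summation gives $\int\Div X\Div Y=\int\tr(\D X\,\D Y)$. Apply this
to $X=\nabla\Phi(\nabla z)$ and $Y=\nabla\Psi(\nabla z)$. The resulting integrand is
nonnegative, being the trace of the product of the positive semidefinite matrices
$\D^2\Phi(\nabla z)$ and $A\,\D^2\Psi(\nabla z)\,A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed.,
Wiley, New York, 1999.

\bibitem{Dab} N.~Dabrock, \emph{Stochastic mean curvature flow}, Dissertation,
Technische Universit\"at Dortmund, 2020.

\bibitem{DHR} N.~Dabrock, M.~Hofmanov\'a and M.~R\"oger, \emph{Existence of martingale
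solutions and large-time behavior for a stochastic mean curvature flow of graphs},
Probab. Theory Related Fields 179 (2021), 407--449. Numbering as in arXiv:1903.04785.

\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam, \emph{Local martingale and
pathwise solutions for an abstract fluids model}, Phys. D 240 (2011), 1123--1144.

\bibitem{EH} K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs},
Ann. of Math. (2) 130 (1989), 453--471.

\bibitem{EvR} A.~Es-Sarhir and M.-K.~von~Renesse, \emph{Ergodicity of stochastic curve
shortening flow in the plane}, SIAM J. Math. Anal. 44 (2012), 224--244.

\bibitem{FG} F.~Flandoli and D.~G\k{a}tarek, \emph{Martingale and stationary solutions
for stochastic Navier--Stokes equations}, Probab. Theory Related Fields 102 (1995),
367--391.

\bibitem{GGLS} P.~Gassiat, B.~Gess, P.-L.~Lions and P.~E.~Souganidis, \emph{Long-time
behaviour of stochastic Hamilton--Jacobi equations}, arXiv:2211.12099.

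\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HRvR} M.~Hofmanov\'a, M.~R\"oger and M.~von~Renesse, \emph{Weak solutions for a
stochastic mean curvature flow of two-dimensional graphs}, Probab. Theory Related Fields
168 (2017), 373--408.

\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic differential equations and
diffusion processes}, North-Holland, Amsterdam, 1981.

\bibitem{KO} K.~Kawasaki and T.~Ohta, \emph{Kinetic drumhead model of interface.~I},
Progr. Theoret. Phys. 67 (1982), 147--163.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An introduction to variational
inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis, \emph{Fully nonlinear stochastic partial
differential equations}, C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998), 1085--1092.

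\bibitem{MPS} A.~Maugeri, D.~K.~Palagachev and L.~G.~Softova, \emph{Elliptic and
parabolic equations with discontinuous coefficients}, Wiley-VCH, Berlin, 2000.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion},
3rd ed., Springer, Berlin, 1999.

\bibitem{Viot} M.~Viot, \emph{Solutions faibles d'\'equations aux d\'eriv\'ees
partielles stochastiques non lin\'eaires}, Th\`ese, Universit\'e Paris VI, 1976.

\bibitem{WZ} Z.~Wu and A.~Zhang, \emph{Mean curvature flow with thermal fluctuations in
dimensions two and higher}, arXiv:2611.13703.

\end{thebibliography}

\end{document}
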